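# Narrowest triangulations: a short proof of Nguyen's finiteness theorem for flat surfaces with erasing forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** D.-M. Nguyen proved that $\exp(-\mathrm{Area}-\ell^2)$ is integrable on every moduli space of flat surfaces with a nontrivial erasing forest, where $\ell$ is the length of the forest. We give a short proof. Take a triangulation of least total horizontal width. A single flip shows that each edge outside the forest shares a triangle with a wider edge, which confines it to a parallelogram of bounded area. Fubini's theorem finishes the proof. The same argument gives the Masur–Veech finiteness theorem directly.

## 1. Introduction

### The theorem

Fix a genus $g$, a forest with $m$ trees and $n$ labelled vertices, and positive angles $\alpha_1,\dots,\alpha_n$ with sum $2\pi(2g-2+n)$. A tree may be a single point. Following Nguyen [N1, N2], let $\mathcal M$ be the moduli space of triples $(\Sigma,A,\xi)$ such that:

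- $\Sigma$ is a closed, connected, oriented flat surface of genus $g$ with cone points.
- $A\subset\Sigma$ is an embedded copy of the forest with geodesic edges. Its $i$-th vertex has cone angle $\alpha_i$, and there are no other cone points.
- $A$ is *erasing*: the holonomy of every loop in $\Sigma\setminus A$ is a translation.
- $\xi$ is a parallel unit vector field on $\Sigma\setminus A$.

This is the space $\mathcal M^{\mathrm{et}}(\hat{\mathcal A},\underline\alpha)$ of [N2]. It is a complex orbifold with a natural measure $\mu=\mu_{\mathrm{Tr}}$, whose definition is recalled in §2. Let $N$ be its complex dimension, and let $\ell$ be the total length of $A$.

**Theorem** (Nguyen). *Suppose that the forest has at least one edge. Then there is a constant $C$ such that*
$$\mu\{\mathrm{Area}\le s,\ \ell^2\le s\}\le Cs^N\qquad\text{for all }s>0. \tag{1}$$
*Consequently,*
$$\int_{\mathcal M}e^{-\varepsilon(\mathrm{Area}+\ell^2)}\,d\mu<\infty\qquad\text{for all }\varepsilon>0. \tag{2}$$

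For $\varepsilon=1$, statement (2) is the main theorem of [N2] (Theorem 1.1 there). Statement (1) is equivalent to it by scaling. Two variants are noted in [N2], with $\ell^2$ replaced by $\varepsilon\ell^2$ or by the sum of the squared edge lengths of $A$. Both follow from (2), the second because that sum is at least $\ell^2/(n-m)$.

### Previous proofs

The only proof of the general theorem that I know of is Nguyen's [N2, §4]. It runs through six definitions and eleven numbered statements, and has three main parts.

1. A triangulation is built recursively, by flowing the widest boundary edge until it meets a vertex and cutting off a triangle (Proposition 4.12).
2. Adapted coordinates, called primary and auxiliary systems of indices, are constructed. This takes four lemmas on ranks, a case distinction on the cone angles, and a check that certain coefficients are real (Lemmas 4.7–4.10 and Proposition 4.13).
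3. Certain triangles are shown to be distinct, and their areas are used as new variables in an iterated integral (Proposition 4.16 and Lemma 4.17).

When the forest has no edges, $\mathcal M$ is a stratum of translation surfaces, and finiteness is due to Masur [M] and Veech [V]. Masur and Smillie [MS] treat strata using Delaunay triangulations and an analysis of long cylinders. Nguyen [N3] extends that method to $d$-differentials.

### What is new

The proof is new; the theorem is not. Part 1 is replaced by an extremal choice: take the triangulation of least total width (Lemmas 1 and 2). Parts 2 and 3 are replaced by the observation that one explicit subset of $\mathbb C^k$ meets *every* complex linear subspace in a set of finite volume (Lemma 3). So we never need to examine the linear equations that define the charts. The proof uses no flow, rank computation, case distinction on angles, or nonlinear change of variables, and no Delaunay theory or cylinders. It uses no result of [N2].

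Several ingredients come from earlier work. The idea of controlling an edge by a wider side of the same triangle, in finitely many charts and away from vertical edges, is Nguyen's [N2]. Confining coordinates to regions of bounded area and applying Fubini is also the last step in the method of [MS, N3]. Minimizing a proper function on triangulations and testing the minimizer by flips is familiar from Delaunay theory [ILTC, BS]. The flip used here is dual to splitting a train track; compare [B+] and the weight-decreasing flips of [P].

## 2. Definitions and conventions

A *saddle connection* is a geodesic segment whose endpoints are vertices and whose interior contains no vertex. An *admissible triangulation* is a triangulation of $\Sigma$ by saddle connections that has the same vertices as $A$ and contains all edges of $A$. Loops and multiple edges are allowed.

We use two standard facts about an individual compact flat surface, possibly with polygonal boundary. Its vertices are a nonempty finite set that contains all cone points and corners and meets each boundary component.

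**(a)** The surface has a geodesic triangulation with exactly these vertices; see [BS, §2] or [N1, §3]. Applying this to $\Sigma$ cut along $A$ shows that admissible triangulations exist.

**(b)** For each $L$, the surface has only finitely many saddle connections of length at most $L$; see [ILTC] or [BS, §2].

**Edge vectors.** Let $X$ be the surface obtained by cutting $\Sigma$ open along $A$. It is connected, since $A$ is a forest. We regard admissible triangulations as triangulations of $X$. By Euler's formula they all have the same number $k$ of edges. They all contain the same $b=2(n-m)$ *boundary edges*, and the other edges are called *interior*.

Lay each triangle in $\mathbb C$, preserving orientation, with $\xi$ pointing upward. Each oriented edge $e$ then has a vector $z(e)\in\mathbb C\setminus\{0\}$. Triangles are glued along interior edges by translations.

**The measure.** Number and orient the edges of an admissible triangulation. Its *type* $\tau$ is the resulting labelled combinatorial object, including the pairing of boundary edges. There are finitely many types.

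The vector $(z(e_1),\dots,z(e_k))$ lies in an $N$-dimensional complex linear subspace $E_\tau\subset\mathbb C^k$ that depends only on the type. The equations of $E_\tau$ say that each triangle closes up and that paired boundary edges differ by prescribed rotations. The vectors that occur form an open set $U_\tau\subset E_\tau$, and gluing the triangles back together defines a map $\Phi_\tau:U_\tau\to\mathcal M$.

By definition [N1], the maps $\Phi_\tau$ are locally the orbifold charts of $\mathcal M$, and in these charts $\mu$ is a fixed Lebesgue measure $\nu_\tau$ on $E_\tau$. Its normalization will not matter. All we need is that
$$\mu(\Phi_\tau(S))\le\nu_\tau(S)\qquad\text{for Borel sets }S\subset U_\tau. \tag{3}$$
This is an inequality because $\Phi_\tau$ need not be injective.

## 3. Proof of the theorem

The *width* of an edge $e$ is $|\operatorname{Re}z(e)|$. The *total width* of a triangulation is the sum of the widths of its edges.

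Call a point of $\mathcal M$ *generic* if none of its admissible triangulations has an edge of width zero. Each coordinate $z_j$ is a nonzero complex linear form on $E_\tau$, so $\{\operatorname{Re}z_j=0\}$ is a real hyperplane of $E_\tau$. By (3), almost every point is generic.

Fix $s>0$. If $e$ and $f$ are sides of one triangle in a surface of area at most $s$, then
$$\bigl|\operatorname{Im}\bigl(\overline{z(e)}\,z(f)\bigr)\bigr|\le2s, \tag{4}$$
because the left side is twice the area of the triangle. Accordingly, put
$$P(w,c)=\{z\in\mathbb C:\ |\operatorname{Re}z|<c,\ \ |\operatorname{Im}(\bar wz)|\le2s\},\qquad P(w)=P(w,|\operatorname{Re}w|).$$
If $\operatorname{Re}w\ne0$, then $P(w,c)$ is a bounded parallelogram, with horizontal extent $2c$ and vertical sections of length $4s/|\operatorname{Re}w|$. If $\operatorname{Re}w=0$, then $P(w)$ is empty. Hence
$$\operatorname{area}P(w)\le8s\qquad\text{for every }w\in\mathbb C. \tag{5}$$

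In Lemmas 1 and 2, fix a generic point of $\mathcal M$ with area at most $s$.

**Lemma 1.** *There is an admissible triangulation of least total width.*

*Proof.* Choose $W$ so that the set $\mathcal T$ of admissible triangulations of total width less than $W$ is nonempty. It suffices to show that $\mathcal T$ is finite.

Call two edges *neighbours* if they are sides of a common triangle in some member of $\mathcal T$. By (4), every neighbour $f$ of an edge $e$ has $z(f)\in P(z(e),W)$. This set is bounded, by genericity. So by (b), each edge has only finitely many neighbours.

Fix a boundary edge $e_0$. It belongs to every member of $\mathcal T$. Since $X$ is a connected surface, every edge of every member of $\mathcal T$ can be reached from $e_0$ in at most $k$ steps from neighbour to neighbour. So only finitely many edges occur, and $\mathcal T$ is finite. ∎

**Lemma 2.** *In an admissible triangulation of least total width, every interior edge shares a triangle with a strictly wider edge.*

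*Proof.* Suppose that the interior edge $e$ does not. The triangles on its two sides are distinct, because the gluing along $e$ is a translation and a triangle has no two parallel sides.

Lay the two triangles in $\mathbb C$ on opposite sides of $e$, with $e$ running from $0$ to $w$ and $\operatorname{Re}w>0$. Let $p$ and $q$ be their third vertices. The four other sides have positive width at most $\operatorname{Re}w$, so
$$0<\operatorname{Re}p<\operatorname{Re}w,\qquad 0<\operatorname{Re}q<\operatorname{Re}w.$$
Thus the quadrilateral $0\,q\,w\,p$ has angles less than $\pi$ at $0$ and $w$. Its other two angles are angles of triangles, so it is strictly convex.

Replace $e$ by the other diagonal $pq$. This gives an admissible triangulation, and the new edge has width $|\operatorname{Re}(p-q)|<\operatorname{Re}w$. This contradicts minimality. ∎

Now define the Borel set
$$D=\Bigl\{z\in\mathbb C^k:\quad |z_j|^2\le2s\ \text{ for }j\le b,\qquad z_j\in\bigcup_{i<j}P(z_i)\ \text{ for }j>b\Bigr\}.$$

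**Lemma 3.** *Let $E\subset\mathbb C^k$ be any complex linear subspace of dimension $N$, with a Lebesgue measure $\nu$. Then $\nu(E\cap D)\le c\,s^N$, where $c$ does not depend on $s$.*

*Proof.* View $z_1,\dots,z_k$ as linear forms on $E$, and delete each one that is a linear combination of its predecessors. The remaining forms $u_1,\dots,u_N$, in their original order, are linear coordinates on $E$. So $\nu$ is a constant multiple of Lebesgue measure in these coordinates.

If $u_r=z_j$, then $z_1,\dots,z_{j-1}$ are linear functions of $u_1,\dots,u_{r-1}$. The $j$-th condition defining $D$ therefore confines $u_r$ to a set that depends only on $u_1,\dots,u_{r-1}$. This set is either a disc of area $2\pi s$ or a union of fewer than $k$ sets $P(w)$. By (5), its area is at most $8ks$.

Integrating over $u_N$, then $u_{N-1}$, and so on, bounds the volume of $E\cap D$ in these coordinates by $(8ks)^N$. ∎

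*Proof of the theorem.* Take a generic point with $\mathrm{Area}\le s$ and $\ell^2\le s$, and a triangulation given by Lemma 1. Number the boundary edges first, and then the interior edges in order of nonincreasing width. Orient the edges arbitrarily and put $z_j=z(e_j)$.

If $j\le b$, then $|z_j|^2\le\ell^2\le s$. If $j>b$, then by Lemma 2 the edge $e_j$ shares a triangle with a strictly wider edge $e_i$. Whether $e_i$ is a boundary edge or an interior edge, our numbering gives $i<j$. By (4), $z_j\in P(z_i)$. Hence $z\in D$.

So, up to a null set, $\{\mathrm{Area}\le s,\ \ell^2\le s\}$ is covered by the finitely many sets $\Phi_\tau(U_\tau\cap D)$. By (3) and Lemma 3, its measure is at most
$$\sum_\tau\nu_\tau(E_\tau\cap D)\le Cs^N.$$
This proves (1). Finally, with $Q=\mathrm{Area}+\ell^2$,
$$\int_{\mathcal M}e^{-\varepsilon Q}\,d\mu=\int_0^\infty\varepsilon e^{-\varepsilon s}\,\mu\{Q\le s\}\,ds\le C\,N!\,\varepsilon^{-N}.$$
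This proves (2). ∎

## 4. Forests without edges

The hypothesis that the forest has an edge is essential to the proof in [N2]. The case of translation surfaces is deduced there by a separate fibration argument [N2, §5]. The proof above covers it directly.

**Corollary** (Masur, Veech). *Statements (1) and (2) also hold when the forest has no edges. In particular, the translation surfaces of area at most $1$ in a stratum form a set of finite measure.*

*Proof.* Here $X=\Sigma$ is a translation surface and $\ell=0$. Suppose that it is generic and has area at most $s$. Let $e_0$ be a shortest saddle connection, of length $L$. The open ball of radius $L/2$ about a vertex is an embedded cone of angle at least $2\pi$. So $\pi L^2/4\le s$, and therefore $L^2\le2s$.

The segment $e_0$ has constant direction, so it does not cross itself. Cutting along it and applying (a) shows that it belongs to an admissible triangulation.

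Now minimize total width among the admissible triangulations that contain $e_0$. The proof of Lemma 1 applies, since it only needs an edge common to all competitors. The proof of Lemma 2 applies to every edge other than $e_0$. Number $e_0$ first and the other edges in order of nonincreasing width. The vector of edges then lies in the set $D$ defined with $b=1$, and the rest of the proof is unchanged. ∎

## References

Section and statement numbers refer to the arXiv versions.

[B+] M. Bell, V. Delecroix, V. Gadre, R. Gutiérrez-Romo, S. Schleimer, *Coding Teichmüller flow using veering triangulations*, arXiv:1909.00890.

[BS] A. I. Bobenko, B. A. Springborn, *A discrete Laplace–Beltrami operator for simplicial surfaces*, Discrete Comput. Geom. 38 (2007), 740–756; arXiv:math/0503219.

[ILTC] C. Indermitte, Th. M. Liebling, M. Troyanov, H. Clémençon, *Voronoi diagrams on piecewise flat surfaces and an application to biological growth*, Theoret. Comput. Sci. 263 (2001), 263–274.

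[M] H. Masur, *Interval exchange transformations and measured foliations*, Ann. of Math. 115 (1982), 169–200.

[MS] H. Masur, J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991), 455–543.

[N1] D.-M. Nguyen, *Triangulations and volume form on moduli spaces of flat surfaces*, Geom. Funct. Anal. 20 (2010); arXiv:1002.3279.

[N2] D.-M. Nguyen, *Energy functions on moduli spaces of flat surfaces with erasing forest*, arXiv:1002.3281.

[N3] D.-M. Nguyen, *Volume forms on moduli spaces of $d$-differentials*, arXiv:1902.04830.

[P] R. C. Penner, *Tropicalized lambda lengths, measured laminations and convexity*, arXiv:1106.2693.

[V] W. A. Veech, *Gauss measures for transformations on the space of interval exchange maps*, Ann. of Math. 115 (1982), 201–242.
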